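\documentclass[12pt,leqno,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[left=2.5cm, right=2.5cm, top=2cm, bottom=2cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Th]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\begin{document}

\title[Normalized solutions with prescribed nodal numbers]{Normalized solutions with prescribed nodal numbers to a system of nonlinear Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study radial solutions to the system
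\[
-\Delta u_i+\lambda_iu_i=\sum_{j=1}^K\beta_{i,j}u_i|u_i|^{p/2-2}|u_j|^{p/2}\ \text{ in }\R^3,\qquad \int_{\R^3}u_i^2\,dx=\rho_i^2,\quad i=1,\ldots,K,
\]
in the whole mass supercritical range $\frac{10}3<p<6$, and show that the number of zeros of each component can be prescribed together with its mass. This holds for any $K$ and any masses, for all real coupling constants if $p>4$, for all positive ones if $p<4$, and for all nonpositive ones if $p=4$. In the last two cases the sign condition cannot be dropped. For two cubic equations we determine, apart from two borderline values, all couplings for which given nodal numbers occur for all masses.
\end{abstract}

\maketitle

\section{Introduction}

Coupled time-dependent Schr\"odinger equations with power nonlinearities model mixtures of Bose--Einstein condensates and beams in nonlinear optics. The $L^2$-norm of each component is conserved, so one is led to standing waves for which these norms are given. Radial standing waves in three dimensions solve
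\begin{equation}\label{eq}
\left\{\begin{array}{l}
-\Delta u_i+\lambda_iu_i=\sum_{j=1}^K\beta_{i,j}u_i|u_i|^{p/2-2}|u_j|^{p/2}\quad\text{in }\R^3,\\[2pt]
u_i\in H^1_{rad}(\R^3),\qquad \int_{\R^3}u_i^2\,dx=\rho_i^2,\qquad i=1,\ldots,K.
\end{array}\right.
\end{equation}
The data are $K\ge2$, $\rho\in(0,\infty)^K$, $\beta_{i,i}>0$ and the \emph{couplings} $\beta_{i,j}=\beta_{j,i}\in\R$, $i\ne j$. The frequencies $\lambda_i$ are unknown. They are the Lagrange multipliers of
\[
J(u):=\frac12\int_{\R^3}|\nabla u|^2\,dx-\frac1p\sum_{i,j=1}^K\beta_{i,j}\int_{\R^3}|u_i|^{p/2}|u_j|^{p/2}\,dx
\]
under the $K$ mass constraints. We assume throughout that $\frac{10}3<p<6$, so that $J$ is unbounded below under these constraints. If $K=2$, we write $\beta:=\beta_{1,2}$.

Most of the literature deals with positive solutions of two equations. For $p=4$ these were found by Bartsch, Jeanjean and Soave \cite{BJS} when $\beta>0$ is small or large, and by Bartsch and Soave \cite{BS1} when $\beta<0$. Bartsch, Zhong and Zou \cite{BZZ} obtained ranges of $\beta>0$ which do not depend on the masses. Ground states for other exponents are studied in \cite{JZZ,LiZou,MSch}; if $p<4$, they exist for all $\beta>0$ \cite{JZZ}. In \cite{BS2} infinitely many positive solutions are found for a strongly repulsive cubic system which is symmetric in $u_1,u_2$.

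Our starting point is a theorem of Mederski and Szulkin \cite[Theorem 1.1]{MS}. For $K=2$, $4\le p<6$ and $m\ge1$ they find $\beta_m$ such that, for $\beta>\beta_m$, problem \eqref{eq} has infinitely many solutions or $m$ solutions at distinct energy levels, a ground state being among them. These solutions lie below the least energy $c_0>0$ of the two scalar problems with masses $\rho_1$, $\rho_2$, and this is what prevents a component from vanishing. The case $K\ge3$ is posed in \cite{MS} as an open question, and the result is expected there to hold for $p<4$ as well. For bounded domains and small masses, multiple sign-changing solutions have since been obtained in \cite{LSWZ}.

The purpose of this paper is to realize every nodal pattern, rather than only to count solutions. Let $k=(k_1,\ldots,k_K)\in\N_0^K$ and $|k|:=\max_ik_i$. We say that a solution is \emph{of type $k$} if, for each $i$,
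\begin{equation}\label{type}
\lambda_i>0,\quad u_i(0)\ne0,\quad\text{and $u_i=u_i(r)$ has exactly $k_i$ zeros in $(0,\infty)$, all simple.}
\end{equation}
When the frequencies are fixed and the masses are free, solutions of cubic systems with given nodal numbers are known for negative or small positive couplings, see Liu and Wang \cite{LiuWang} and Li and Wang \cite{LiWang}. We know of no such result for \eqref{eq}. Our main theorem is the following.

\begin{Th}\label{th:main}
Let $K\ge2$, $\rho\in(0,\infty)^K$ and $k\in\N_0^K$. Then \eqref{eq} has a solution $u$ of type $k$ in each of the following cases:
\begin{itemize}
\item[(a)] $4<p<6$, with no condition on the couplings;
\item[(b)] $\frac{10}3<p<4$ and $\beta_{i,j}>0$ for all $i\ne j$;
\item[(c)] $p=4$ and $\beta_{i,j}\le\eps_0(1+|k|)^{-3}$ for all $i\ne j$;
\item[(d)] $p=4$, $\beta_{i,j}=\beta\ge\max_l\beta_{l,l}$ for all $i\ne j$, and $k_1=\cdots=k_K$.
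\end{itemize}
This solution satisfies
\begin{equation}\label{energy}
J(u)\le C(1+|k|)^{\frac{6(p-2)}{3p-10}}.
\end{equation}
The constants $\eps_0,C>0$ depend only on $p$, $K$, $\rho$ and the $\beta_{i,i}$. If $p\ge4$ and the data are fixed, then the energy of solutions of type $k$ tends to infinity as $|k|\to\infty$.
\end{Th}

In particular, for $p\neq4$ there are infinitely many solutions for any number of equations and any positive couplings. For $p=4$, part (d) replaces $\beta_m$ by $\max_l\beta_{l,l}$, for all $m$, $K$ and $\rho$.

For two cubic equations we can say more. By Kwong \cite{Kwong} for $j=0$ and Tang \cite[Theorem 1]{Tang} for $j\ge1$, the equation $-\Delta U+U=U^3$ has, up to sign, a unique solution $U_j\in H^1_{rad}(\R^3)$ with exactly $j$ zeros in $(0,\infty)$. Let $0<\tau_{j,0}<\tau_{j,1}<\cdots$ be the eigenvalues of
\[
-\Delta\varphi=\tau U_j^2\varphi,\qquad\varphi\in\mathcal D^{1,2}_{rad}(\R^3).
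\]

\begin{Th}\label{th:cubic}
Let $p=4$, $K=2$ and $k\in\N_0^2$. Put $b_1:=\beta_{1,1}\tau_{k_1,k_2}$, $b_2:=\beta_{2,2}\tau_{k_2,k_1}$, and number the equations so that $b_1\le b_2$.
\begin{itemize}
\item[(i)] If $\beta\in\R\setminus[b_1,b_2]$, then \eqref{eq} has a solution of type $k$ for all $\rho_1,\rho_2>0$.
\item[(ii)] If $b_1<\beta<b_2$, then \eqref{eq} has no solution of type $k$ when $\rho_2/\rho_1$ is large enough.
\end{itemize}
\end{Th}

For $k=(0,0)$, part (i) is known from \cite{BS1,BZZ}, and part (ii) is proved in \cite{BZZ} under the additional assumption $\beta\ge\beta_{1,1}$. If $p<4$, the obstruction comes from negative couplings.

\begin{Th}\label{th:non}
Let $\frac{10}3<p<4$. There is $\beta_*<0$, depending only on $p$ and $\max_i\beta_{i,i}$, with the following property. If $\beta_{i,j}\le\beta_*$ for all $i\ne j$, then every solution to \eqref{eq} with $\lambda_1,\ldots,\lambda_K\ge0$ has a component which vanishes on a ball. Hence there is no solution of type $k$, whatever $k$ and $\rho$ are.
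\end{Th}

Since $b_1<b_2$ when $\beta_{2,2}/\beta_{1,1}$ is large, the three theorems give the exact ranges of exponents.

\begin{Cor}
The assertion ``\eqref{eq} has a solution of type $k$ for all $K$, $k$, $\rho$ and $\beta_{i,i}>0$'' holds
\begin{itemize}
\item[(i)] for all real couplings if and only if $p>4$;
\item[(ii)] for all positive couplings if and only if $p\ne4$;
\item[(iii)] for all negative couplings if and only if $p\ge4$.
\end{itemize}
\end{Cor}

Finally we return to the low energy regime of \cite{MS}. Here we obtain the whole range of $p$, the nodal numbers, and a rate for $\beta_m$.

\begin{Th}\label{th:low}
Let $\frac{10}3<p<6$ and $K=2$. There is $C=C(p,\rho,\beta_{1,1},\beta_{2,2})$ such that \eqref{eq} has a solution of type $k$ with $J(u)<c_0$ whenever $\beta\ge C(1+|k|)^{3(p-2)/2}$. In particular, if $\beta\ge C(4m)^{3(p-2)/4}$, then there are at least $m$ solutions of different types below the level $c_0$.
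\end{Th}

\begin{Rem}
We do not decide the values $\beta=b_1,b_2$ in Theorem \ref{th:cubic}, and for $p=4$, $K\ge3$ we only give sufficient conditions. For $p<4$ and couplings of arbitrary sign we leave open whether the numbers of sign changes can be prescribed if components may vanish on open sets. We do not revisit the existence of ground states, for which see \cite{MSch,MS}.
\end{Rem}

The proofs use neither Palais--Smale sequences nor the Morse index. We replace $J$ by a coercive functional of Kirchhoff type which has the same critical points up to dilation. An approximation of this functional is then decreased by the proximal gradient iteration, which does not increase the number of sign changes of any component. A Borsuk--Ulam type lemma gives an orbit along which no sign change is lost. In case (a) solutions with a vanishing component attract the iteration, so we follow the orbit \emph{backwards}. The idea of combining a variation diminishing iteration with Borsuk's theorem comes from the theory of $n$-widths, see Buslaev and Tikhomirov \cite{BT}, and our initial functions are a Lipschitz version of the step functions of Hobby and Rice \cite{HR}. The heat flow has been used to control nodal numbers in \cite{CMT,LiWang,WW}.

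Section \ref{sec:gen} contains the general existence result. We deduce Theorems \ref{th:main} and \ref{th:low} from it in Section \ref{sec:main}. Section \ref{sec:cubic} is devoted to Theorem \ref{th:cubic} and Section \ref{sec:non} to Theorem \ref{th:non}. The topological lemma is in Appendix \ref{app}.

\medskip
\noindent\textbf{Notation.} $|\cdot|_2$ is the $L^2$-norm, on $\R^3$ or on an interval. For $v\in\R^K$, $|v|$ is the Euclidean norm. $S^l$ is the unit sphere of $\R^{l+1}$, and $c,C$ are positive constants which may change from line to line. The number $z(\xi)$ of sign changes of a continuous function $\xi$ is the supremum of all $l\geq0$ for which there are $r_0<\cdots<r_l$ with $\xi(r_{j-1})\xi(r_j)<0$, $1\le j\le l$. It is lower semicontinuous under pointwise convergence.

\section{A general existence result}\label{sec:gen}

Put $q:=p/2$, $\gamma:=\frac34(p-2)\in(1,3)$ and $\varrho_i:=\rho_i/\sqrt{4\pi}$. The substitution $v_i(r)=ru_i(r)$ identifies $H^1_{rad}(\R^3)$ with $H^1_0(0,\infty)$. The constraints become $|v_i|_2=\varrho_i$, and the equations become
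\begin{equation}\label{ode}
-v_i''+\lambda_iv_i=V_i[v]v_i,\qquad V_i[v]:=r^{2-p}|v_i|^{q-2}\sum_{j=1}^K\beta_{i,j}|v_j|^q.
\end{equation}
Here $|v_i|^{q-2}:=1$ if $p=4$, and $V_i[v]v_i:=0$ where $v_i=0$. We have $J(u)=4\pi\big(\frac12T(v)-F(v)\big)$, where
\[
T(v):=\int_0^\infty|v'|^2\,dr,\qquad F(v):=\frac1p\sum_{i,j}\beta_{i,j}\int_0^\infty r^{2-p}|v_i|^q|v_j|^q\,dr.
\]
Every solution $v\in H^1_0(0,\infty)^K$ of \eqref{ode} satisfies the Nehari--Poho\v zaev identity (see e.g. \cite[Section 1]{MS})
\begin{equation}\label{poh}
T(v)=2\gamma F(v),\qquad\text{and hence}\qquad J(u)=2\pi(1-1/\gamma)T(v).
\end{equation}
Jeanjean's dilation \cite{Jeanjean} takes the form $(s\star v)(r):=s^{1/2}v(sr)$. It preserves $|v_i|_2$, and
\begin{equation}\label{scale}
T(s\star v)=s^2T(v),\qquad F(s\star v)=s^{2\gamma}F(v),\qquad V_i[s\star v](r)=s^{2\gamma}V_i[v](sr).
\end{equation}

For $l\in\N_0$ and a function $V$ with $\|V\|_*:=\int_0^\infty r|V|\,dr<\infty$ let
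\[
\kappa_l(V):=\sup_{\substack{X\subset H^1_0(0,\infty)\\ \dim X=l+1}}\ \min_{\xi\in X\setminus\{0\}}\frac{\int_0^\infty V\xi^2\,dr}{\int_0^\infty|\xi'|^2\,dr}.
\]
This quantity is nondecreasing and positively homogeneous in $V$, and invariant under $V\mapsto s^2V(s\,\cdot)$. Since $\xi(r)^2\le r|\xi'|_2^2$, we also have
\begin{equation}\label{lip}
|\kappa_l(V)-\kappa_l(\widetilde V)|\le\|V-\widetilde V\|_*.
\end{equation}
We recall two facts from Sturm theory. The last bound in (i) is Bargmann's \cite{Barg}.

\begin{Lem}\label{sturm}
Let $V$ be bounded and $\|V\|_*<\infty$.
\begin{itemize}
\item[(i)] Let $0<R\le\infty$ and let $b\ge0$ be a bounded function. If $\varphi\in H^1_0(0,R)$ solves $-\varphi''+b\varphi=V\varphi$ and has exactly $l$ zeros in $(0,R)$, then $\kappa_l(V)\ge1$, with strict inequality if $b>0$. Moreover, $\|V\|_*\ge l+1$.
\item[(ii)] Let $V^n$ be continuous and $V^n\to V$ locally uniformly in $(0,\infty)$. If $-\varphi_n''=V^n\varphi_n$ in $(0,n)$ and $\varphi_n$ has at most $l$ zeros there, then $\kappa_l(V)\le1$.
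\end{itemize}
\end{Lem}

\begin{proof}
(i) The restrictions of $\varphi$ to its nodal intervals span a space of dimension $l+1$ on which $\int V\xi^2=\int(|\xi'|^2+b\xi^2)$. Taking for $\xi$ the restriction to a single nodal interval $I$ we get $\int_Ir|V|\ge1$.

(ii) Otherwise there is an $(l+1)$-dimensional subspace of $C_c^\infty(0,\infty)$ on which the form $\int(|\xi'|^2-V^n\xi^2)$ is negative definite for large $n$. Some $\xi\ne0$ in this subspace vanishes at the zeros of $\varphi_n$. For this $\xi$ the form equals $\int\varphi_n^2|(\xi/\varphi_n)'|^2\ge0$, a contradiction.
\end{proof}

Fix $k\in\N_0^K$ and let
\[
Y:=S^{k_1}\times\cdots\times S^{k_K},\qquad\Sigma:=\{t\in[0,1]^K:t_1+\cdots+t_K=1\}.
\]
A \emph{test family} consists of odd maps $\phi_i:S^{k_i}\to H^1_0(0,\infty)$, $1\le i\le K$, which are continuous in the $L^2$-norm and such that all $\phi_i(y)$ are supported in one compact subset of $(0,\infty)$ and
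\[
0<|\phi_i(y)|_2\le\varrho_i,\qquad|\phi_i(y)'|_2\le\varrho_i,\qquad z(\phi_i(y))\le k_i.
\]
We treat two situations at the same time. In each of them we define a map $\Phi$ on $Y\times\Sigma$:
\begin{itemize}
\item[(A)] $p\ge4$ and $\Phi(y,t):=(t_1\phi_1(y_1),\ldots,t_K\phi_K(y_K))$;
\item[(B)] all $\beta_{i,j}$ are positive and $\Phi(y,t):=(\phi_1(y_1),\ldots,\phi_K(y_K))$.
\end{itemize}

\begin{Th}\label{th:gen}
Assume \emph{(A)} or \emph{(B)}, and let $F\circ\Phi\ge\delta>0$ on $Y\times\Sigma$. Then \eqref{ode} has a solution $v\in H_0^1(0,\infty)^K\setminus\{0\}$ such that
\begin{itemize}
\item[(i)] $T(v)\le C\delta^{-\frac4{3p-10}}$, where $C$ depends only on $p$ and $\rho$;
\item[(ii)] for each $i$, either $v_i=0$, or $|v_i|_2=\varrho_i$ and $u_i=v_i/r$ satisfies \eqref{type};
\item[(iii)] if a component of $v$ is zero, then $p\ge4$ and there is $i$ such that $v_i=0$ and
\[
\kappa_{k_i}(V_i[v])\ge1\ \text{ in case \emph{(A)}},\qquad\kappa_{k_i}(V_i[v])\le1\ \text{ in case \emph{(B)}}.
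\]
\end{itemize}
\end{Th}

The rest of this section is devoted to the proof. Let $E(v):=\frac18T(v)^4-F(v)$ and $T_0:=\sum_i\varrho_i^2$. If $s^{8-2\gamma}=4\delta/T_0^4$, then by \eqref{scale} the map $\Phi_0:=s\star\Phi$ satisfies
\begin{equation}\label{level}
E\circ\Phi_0\le-\tfrac12\delta s^{2\gamma}=:-2d,\qquad\text{where } d=c(p,\rho)\,\delta^{\frac4{4-\gamma}}.
\end{equation}

We approximate $E$ on the interval $(0,n)$, $n\in\N$ large. Let $\chi:[0,\infty)\to[0,1]$ be Lipschitz, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Set
\[
h_n(\xi):=\min\{|\xi|^{q-2},n\}\chi(|\xi|/n),\qquad g_n(\xi):=q\int_0^\xi h_n(s)s\,ds,\qquad\omega_n(r):=\min\{r^{2-p},n\},
\]
with $h_n(0)$ defined by continuity. The function $g_n$ is even, $0\le g_n(\xi)\le|\xi|^q$, and $g_n$, $g_n'$ are bounded and Lipschitz. Let $\sigma:=1$ in case (A), $\sigma:=\frac12$ in case (B), and
\[
\Pi_i(t):=\int_{\varrho_i}^t\Big(1-\frac{\varrho_i}{\max\{s,\sigma\varrho_i\}}\Big)s\,ds,\qquad t\ge0.
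\]
Thus $\Pi_i(t)=\frac12(t-\varrho_i)^2$ for $t\ge\sigma\varrho_i$. For $t\le\sigma\varrho_i$ we have $\Pi_i(t)=0$ in case (A) and $\Pi_i(t)\ge\varrho_i^2/8$ in case (B). On $H^1_0(0,n)^K$ define
\begin{gather*}
F_n(v):=\frac1p\sum_{i,j}\beta_{i,j}\int_0^n\omega_ng_n(v_i)g_n(v_j)\,dr,\qquad\Psi_n(v):=n\sum_i\Pi_i(|v_i|_2)-F_n(v),\\
E_n(v):=\tfrac18T(v)^4+\Psi_n(v),\qquad D_n:=\{v\in H^1_0(0,n)^K:E_n(v)\le-d\}.
\end{gather*}

In case (A) the term with $\Pi_i$ vanishes on the range of $\Phi_0$. In case (B) we arrange this as follows, and the reader should keep this convention in mind: \emph{in case \emph{(B)} a test family is required to satisfy $|\phi_i(y)|_2=\varrho_i$.} As $F_n\circ\Phi_0\to F\circ\Phi_0$ uniformly, \eqref{level} gives $\Phi_0(Y\times\Sigma)\subset D_n$ for large $n$.

Since $\frac\gamma4+\frac{6-p}4<1$, the Gagliardo--Nirenberg and Young inequalities yield
\[
|F_n(v)|\le CT(v)^\gamma|v|_2^{\frac{6-p}2}\le\tfrac1{16}T(v)^4+\tfrac12\sum_i\Pi_i(|v_i|_2)+C.
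\]
On $D_n$ we also have $F_n\ge d$. Therefore, with constants independent of $n$,
\begin{equation}\label{bounds}
c\le T(v)\le C,\qquad c\le|v|_2\le C,\qquad\Pi_i(|v_i|_2)\le C/n\qquad\text{for }v\in D_n.
\end{equation}
In case (B) it follows that $|v_i|_2\ge\varrho_i/2$ on $D_n$ for large $n$.

In the next two lemmas a large $n$ is fixed. The functional $\Psi_n$ is of class $C^1$ on $L^2(0,n)^K$. Its gradient has the components $(\Lambda_i^n[v]-V_i^n[v])v_i$, where
\[
\Lambda_i^n[v]:=n\Big(1-\frac{\varrho_i}{\max\{|v_i|_2,\sigma\varrho_i\}}\Big),\qquad V_i^n[v]:=\omega_nh_n(v_i)\sum_j\beta_{i,j}g_n(v_j).
\]
This gradient is globally Lipschitz; note that $\Lambda_i^n[v]v_i$ is a linear combination of $v_i$ and its projection onto the $L^2$-ball of radius $\sigma\varrho_i$. Choose $M$ so large that $\nabla\Psi_n$ has Lipschitz constant at most $M/2$ and
\[
P_i[v]:=M-\Lambda_i^n[v]+V_i^n[v]\in[M/2,2M]\qquad\text{for all }v\text{ and }i.
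\]
For $v\in D_n$ let $\Gamma v$ be the minimizer on $H^1_0(0,n)^K$ of the strictly convex and coercive functional
\[
w\mapsto\tfrac18T(w)^4+\langle\nabla\Psi_n(v),w-v\rangle_{L^2}+\tfrac M2|w-v|_2^2.
\]
Then $w=\Gamma v$ satisfies
\begin{equation}\label{step}
-T(w)^3w_i''+Mw_i=P_i[v]v_i,\qquad w_i(0)=w_i(n)=0.
\end{equation}

\begin{Lem}\label{map}
$\Gamma$ maps $D_n$ into itself, is continuous in the $L^2$-norm, and commutes with the change of sign of any component. For $v\in D_n$ and $w=\Gamma v$ we have
\begin{itemize}
\item[(i)] $E_n(w)\le E_n(v)-\frac M4|w-v|_2^2$;
\item[(ii)] $\|w_i\|_{H^2}\le C_n|v_i|_2$, and $w_i=0$ if and only if $v_i=0$;
\item[(iii)] $z(w_i)\le z(v_i)$.
\end{itemize}
\end{Lem}

\begin{proof}
We have $\Psi_n(w)\le\Psi_n(v)+\langle\nabla\Psi_n(v),w-v\rangle+\frac M4|w-v|_2^2$. Comparing the minimizer $w$ with $v$ we get (i), and so $w\in D_n$. Since the derivative of the convex functional $T^4$ is monotone, $M|\Gamma v-\Gamma\tilde v|_2\le\frac32M|v-\tilde v|_2$. The symmetry follows from uniqueness of the minimizer, and (ii) follows from \eqref{bounds} and \eqref{step}.

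Let $I$ be a connected component of $\{w_i\ne0\}$. At a point where $|w_i|$ attains its maximum over $I$, the left-hand side of \eqref{step} has the sign of $w_i$. Hence so does $v_i$, and this gives (iii).
\end{proof}

A fixed point of $\Gamma$ solves
\begin{equation}\label{approx}
-T(v)^3v_i''+\Lambda_i^n[v]v_i=V_i^n[v]v_i\quad\text{in }(0,n).
\end{equation}
We extend $v$ and $V_i^n[v]$ by zero for $r>n$.

\begin{Lem}\label{fix}
$\Gamma$ has a fixed point $v\in D_n$ each of whose nonzero components $v_i$ has exactly $k_i$ zeros in $(0,n)$. If a component is zero, then we are in case \emph{(A)} and there is $i$ with $v_i=0$ and $\kappa_{k_i}(V_i^n[v])\ge T(v)^3$.
\end{Lem}

\begin{proof}
Let $\cZ_l$ be the closure in $C^1[0,n]$ of the set of functions $\xi$ with $\xi(0)=\xi(n)=0$ and $z(\xi)=l$. This is a closed cone. Suppose that $\xi\in\cZ_l\setminus\{0\}$ solves a linear equation $\xi''=b\xi$ with bounded $b$. Then all its zeros in $[0,n]$ are simple, so $z$ is constant near $\xi$ among the $C^1$-functions vanishing at $0$ and $n$. Hence $\xi$ has exactly $l$ zeros in $(0,n)$.

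For $m\ge1$ we apply Lemma \ref{BU} with
\[
f_i(y,t):=\Big(\int_0^nr^l\,(\Gamma^m\Phi_0(y,t))_i\,dr\Big)_{0\le l<k_i},
\]
and with $\nu_i(y,t):=|(\Gamma^m\Phi_0(y,t))_i|_2$ in case (A), $\nu_i(y,t):=t_i$ in case (B). Let $(y,t)$ be the point given by that lemma and put $v^{m,j}:=\Gamma^j\Phi_0(y,t)$. By \eqref{bounds}, in both cases $|v_i^{m,m}|_2\ge c$ for all $i$. A nonzero continuous function orthogonal to the polynomials of degree less than $k_i$ changes sign at least $k_i$ times. So Lemma \ref{map}(iii) gives $z(v_i^{m,j})=k_i$ for $0\le j\le m$.

The set $\Gamma(D_n)$ is relatively compact in $C^1$. Along a diagonal subsequence we therefore have $v^{m,m+j}\to w^j$ in $C^1$ as $m\to\infty$, for every integer $j\le0$. The limits satisfy
\[
w^j\in D_n,\qquad\Gamma w^{j-1}=w^j,\qquad w_i^j\in\cZ_{k_i}.
\]
Since $w_i^0\ne0$, Lemma \ref{map}(ii) shows that all $w_i^j$ are nonzero. As $E_n$ is bounded on $D_n$, Lemma \ref{map}(i) gives $\sum_j|w^j-w^{j-1}|_2^2<\infty$. Thus every $C^1$-limit point $v$ of $w^j$ as $j\to-\infty$ is a fixed point with $v_i\in\cZ_{k_i}$. By \eqref{approx}, its nonzero components have the required numbers of zeros. If $\inf_j|w_i^j|_2>0$ for all $i$, as is always true in case (B), we are done.

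Suppose now that we are in case (A) and $\inf_j|w_i^j|_2=0$ for some $i$. Choose $j_l\to-\infty$ such that
\[
\eps_l:=|w_i^{j_l}|_2\to0\qquad\text{and}\qquad|w_i^j|_2\ge\eps_l\quad\text{for }j_l\le j\le0.
\]
We may assume that $w^{j_l}\to v$. Then $v_i=0$, $\Lambda_i^n[v]=0$, and $w^{j_l+m}\to v$ in $C^1$ for each $m\ge0$. By Lemma \ref{map}(ii) we may also assume that $w_i^{j_l+m}/\eps_l\to\xi^m$ in $C^1$ for each $m\ge1$. Writing $a:=T(v)^3$ and $P:=M+V_i^n[v]$ we obtain
\[
\xi^m\in\cZ_{k_i},\qquad|\xi^m|_2\ge1,\qquad\xi^{m+1}=\cL\xi^m,\quad\text{where }\cL\xi:=\Big(-a\frac{d^2}{dr^2}+M\Big)^{-1}(P\xi)
\]
with Dirichlet conditions. The operator $\cL$ is compact, selfadjoint and positive definite in $L^2(P\,dr)$. Let $\theta$ be the largest eigenvalue such that the projection $\varphi$ of $\xi^1$ onto its eigenspace is nonzero. Then $\theta^{1-m}\xi^m\to\varphi$ in $L^2$ and, applying $\cL$ once more, in $C^1$. Hence $\varphi\in\cZ_{k_i}$, and $|\xi^m|_2\ge1$ forces $\theta\ge1$. The equation $\cL\varphi=\theta\varphi$ reads
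\[
-a\varphi''+(1-\theta^{-1})P\varphi=V_i^n[v]\varphi.
\]
So $\varphi$ has exactly $k_i$ zeros, and Lemma \ref{sturm}(i) gives $\kappa_{k_i}(V_i^n[v])\ge a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:gen}]
Let $v^n$ be given by Lemma \ref{fix}, and put $a_n:=T(v^n)^3$, $\lambda_i^n:=\Lambda_i^n[v^n]$ and $V_i^n:=V_i^n[v^n]$. All constants below are independent of $n$.

\emph{Step 1: convergence.} By \eqref{approx}, \eqref{bounds} and the Gagliardo--Nirenberg inequality,
\begin{equation}\label{test}
a_n|(v_i^n)'|_2^2+\lambda_i^n|v_i^n|_2^2=\int_0^nV_i^n(v_i^n)^2\,dr\le C.
\end{equation}
If $\lambda_i^n>0$, then $|v_i^n|_2>\varrho_i$. Hence $\lambda_i^n\le C$. In case (A), $\lambda_i^n\ge0$. In case (B), $V_i^n\ge0$ and $v_i^n$ has a nodal interval of length at least $n/(k_i+1)$, so $\lambda_i^n\ge-C/n^2$ by Sturm comparison. Along a subsequence, $a_n\to a>0$, $\lambda_i^n\to\lambda_i\ge0$ and $v^n\rightharpoonup v$ in $H^1_0(0,\infty)^K$.

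The $H^1$-bound gives $|v^n(r)|^2\le C\min\{1,r\}$, hence $|(v^n)''|\le C(1+r^{1-p/2})|v^n|$. Therefore $N:=\max_{[0,\eta]}|(v^n)'|$ satisfies
\[
N\le C\eta^{-1/2}+CN\int_0^\eta(r+r^{2-p/2})\,dr.
\]
As $p<6$, a small fixed $\eta$ gives $N\le C$. Consequently
\begin{equation}\label{point}
|v^n(r)|\le C\min\{1,r\},\qquad|V_i^nv_i^n|\le Cr^{2-p}|v^n|^{p-1}\le C\min\{1,r^{2-p}\}|v^n|.
\end{equation}
So $(v^n)''$ is bounded on $(0,n)$, $v^n\to v$ in $C^1_{loc}[0,\infty)$, $z(v_i)\le k_i$, and
\begin{equation}\label{limit}
-av_i''+\lambda_iv_i=V_i[v]v_i.
\end{equation}
Since $\int_R^\infty r^{2-p}|v^n|^p\le CR^{2-p}$, we have $F_n(v^n)\to F(v)$, and the integral in \eqref{test} tends to $\int V_i[v]v_i^2=a|v_i'|_2^2+\lambda_i|v_i|_2^2$. By weak lower semicontinuity of the norms it follows that $|(v_i^n)'|_2\to|v_i'|_2$, and that $|v_i^n|_2\to|v_i|_2$ if $\lambda_i>0$. In the latter case $\lambda_i^n=n(1-\varrho_i/|v_i^n|_2)$ is bounded, so $|v_i^n|_2\to\varrho_i$. Thus
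\begin{equation}\label{sofar}
a=T(v)^3,\qquad F(v)\ge d,\qquad|v_i|_2=\varrho_i\ \text{ if }\lambda_i>0.
\end{equation}
In particular $v\ne0$. If $p\ge4$, then $|V_i^n|\le Cr^{2-p}|v^n|^{p-2}\le C$ and $\int_R^\infty r|V_i^n|\le CR^{3-p}$. Hence
\begin{equation}\label{pot}
V_i^n\to V_i[v]\quad\text{in the norm $\|\cdot\|_*$ and locally uniformly in }(0,\infty),\quad\text{if }p\ge4.
\end{equation}

\emph{Step 2: if $v_i\ne0$, then all its zeros in $[0,\infty)$ are simple and $\lambda_i>0$.} The potential $V_i[v]$ is bounded if $p\ge4$ and nonnegative if $p<4$. So $v_i''\sgn v_i\le C|v_i|$, and $v_i''=0$ where $v_i=0$. Let $v_i(r_0)=v_i'(r_0)=0$. Since $z(v_i)<\infty$, the function $v_i$ does not change sign in a one-sided neighbourhood of $r_0$. There $|v_i(r)|\le C\big|\int_{r_0}^r(r-s)|v_i(s)|\,ds\big|$, and so $v_i=0$ by Gronwall's lemma. Hence the set of double zeros is open and closed, and therefore empty.

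Suppose that $\lambda_i=0$. We may assume that $v_i>0$ for large $r$. If $p<4$, then $v_i$ is concave there, which is impossible for a positive function in $L^2$. If $p\ge4$, then $av_i(r)=-\int_r^\infty(s-r)V_i[v]v_i\,ds$. As $\|V_i[v]\|_*<\infty$, this gives $\sup_{[R,\infty)}v_i\le\frac12\sup_{[R,\infty)}v_i$ for large $R$, again a contradiction.

\emph{Step 3: vanishing components.} Suppose that $v_i=0$ for some $i$. Then $\lambda_i=0$ by \eqref{sofar}.

If $p<4$, we are in case (B). On a compact interval in $(0,\infty)$ on which $v$ does not vanish we have $V_i^n\ge ch_n(v_i^n)\to\infty$ uniformly. By Sturm comparison $v_i^n$ has more than $k_i$ zeros for large $n$, which is false. So $p\ge4$.

In case (B), Lemma \ref{sturm}(ii) and \eqref{pot} give $\kappa_{k_i}(V_i[v])\le a$. In case (A) we can choose $i$ so that $v_i=0$ and $\kappa_{k_i}(V_i^n)\ge a_n$ along a subsequence. Indeed, if infinitely many $v^n$ have a zero component, this follows from Lemma \ref{fix}. Otherwise it follows from Lemma \ref{sturm}(i) applied to $v_i^n$, because $\lambda_i^n\ge0$. By \eqref{lip} and \eqref{pot}, $\kappa_{k_i}(V_i[v])\ge a$.

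\emph{Step 4: if $v_i\ne0$, then it has exactly $k_i$ zeros in $(0,\infty)$.} By Step 2 and the $C^1_{loc}$-convergence, it suffices to find $r_1$ such that $v_i^n$ has no zero in $(r_1,n)$ for large $n$. If $p\ge4$, take $r_1$ with $V_i^n<\lambda_i^n$ on $(r_1,n)$. Then $|v_i^n|$ has no positive local maximum there, and the claim follows from $v_i^n(n)=0$.

Let $p<4$. Now $V_i^n$ need not be small at infinity. By Steps 2 and 3 all $\lambda_j$ are positive. Write $w:=v^n$, $g:=g_n$, $h:=h_n$ and
\[
A(r):=r^{2-p}\sum_j\beta_{i,j}g(w_j(r)),\qquad\text{so that}\qquad a_nw_i''=(\lambda_i^n-Ah(w_i))w_i\quad\text{on }[1,n].
\]
We first show that there is $R\geq1$, independent of $n$, such that
\begin{equation}\label{mono}
r^{p-2}A(r)\text{ is nonincreasing on }[R,n].
\end{equation}
By \eqref{point}, $\frac{a_n}2(|w|^2)''\ge(\min_j\lambda_j^n-Cr^{2-p})|w|^2\ge0$ on $[R,n]$ if $R$ is large. As $w(n)=0$, the function $|w|$ is nonincreasing there. Let $\mu_j:=(\lambda_j^n/a_n)^{1/2}\ge c$. Multiplying the $j$-th equation by $\sinh\mu_j(n-s)$ and integrating over $s\in(r,n)$ we get
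\[
w_j'(r)+\mu_j\coth(\mu_j(n-r))\,w_j(r)=\frac1{a_n}\int_r^n\frac{\sinh\mu_j(n-s)}{\sinh\mu_j(n-r)}V_j^nw_j\,ds.
\]
The quotient is at most $e^{-\mu_j(s-r)}$. So with $m(r):=\max_j|w_j(r)|$ we obtain
\[
w_j'\sgn w_j\le-c|w_j|+Cr^{2-p}m\qquad\text{on }[R,n).
\]
All $\beta_{i,j}$ are positive, $g'$ is nondecreasing on $[0,n]$, and $m\le n$. Therefore
\[
(r^{p-2}A)'=\sum_j\beta_{i,j}g'(|w_j|)\,w_j'\sgn w_j\le(-c+Cr^{2-p})\,m\,g'(m),
\]
and \eqref{mono} follows after enlarging $R$.

The function $|v_i|$ is eventually positive and lies in $L^2$, so it is not concave on any half-line. Hence there is $r_1>R$ with $v_i(r_1)\ne0$ and $V_i[v](r_1)<\lambda_i$. Put $y:=(A/\lambda_i^n)^{1/(2-q)}$. For large $n$ we then have $|w_i(r_1)|>y(r_1)$, and $y\le n$ on $[r_1,n]$.

Suppose that $w_i$ has a zero in $(r_1,n)$. Then $|w_i|$ has a positive local maximum at some $t\in(r_1,n)$, so $A(t)h(w_i(t))\ge\lambda_i^n$. This implies $|w_i(t)|\le y(t)$ and $nA(t)\ge\lambda_i^n$. By \eqref{mono}, on $[r_1,t]$ we have $nA\ge\lambda_i^n$, $A'<0$ and $y'<0$. Consequently $A(r)h(\xi)\ge\lambda_i^n$ for $r\in[r_1,t]$ and $|\xi|\le y(r)$, with equality for $|\xi|=y(r)$. In other words, the even function
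\[
\xi\mapsto G(r,\xi):=\tfrac1qA(r)g(\xi)-\tfrac12\lambda_i^n\xi^2
\]
is nondecreasing on $[0,y(r)]$ and has a critical point at $y(r)$. On $[r_1,t]$ let
\[
Q:=\tfrac12a_n|w_i'|^2+G(r,w_i)-G(r,y),\qquad\text{so that}\qquad Q'=\tfrac1qA'\big(g(w_i)-g(y)\big).
\]
Let $s\in(r_1,t]$ be minimal such that $|w_i|\le y$ on $[s,t]$. Then $|w_i(s)|=y(s)$ and $|w_i|'(s)\le y'(s)<0$, whence $Q(s)>0$. Moreover, $Q'\ge0$ on $[s,t]$. But $w_i'(t)=0$ gives $Q(t)\le0$, a contradiction.

\emph{Step 5: dilation.} Let $s^{2-2\gamma}=a$ and $\tilde v:=s\star v$. By \eqref{scale} and \eqref{limit}, $\tilde v$ solves \eqref{ode} with frequencies $s^{2\gamma}\lambda_i$, and $V_i[\tilde v]=a^{-1}s^2V_i[v](s\,\cdot)$. So $\tilde v$ has properties (ii) and (iii). By \eqref{poh} applied to $\tilde v$ and by \eqref{sofar}, $T(v)^4=2\gamma F(v)\ge d$. Using \eqref{level} we conclude that
\[
T(\tilde v)=T(v)^{-\frac{4-\gamma}{\gamma-1}}\le d^{-\frac{4-\gamma}{4(\gamma-1)}}=C(p,\rho)\,\delta^{-\frac1{\gamma-1}}.
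\]
This is (i), because $\gamma-1=\frac14(3p-10)$.
\end{proof}

\section{Proofs of Theorems \ref{th:main} and \ref{th:low}}\label{sec:main}

Let $L:=8(1+|k|)$. For $l\le|k|$ and $y=(y_0,\ldots,y_l)\in S^l$, divide $[0,L]$ into consecutive intervals $I_0,\ldots,I_l$ of lengths $Ly_0^2,\ldots,Ly_l^2$ and put
\[
\psi_y(r):=\sum_{j=0}^l\sgn(y_j)\min\{1,\dist(r,\R\setminus I_j)\}.
\]
The map $y\mapsto\psi_y$ is odd and continuous into $L^2$, and $z(\psi_y)\le l$. Moreover, $|\psi_y|\le1$, $|\psi_y'|\le1$, and $|\psi_y|=1$ on $[0,L]$ except for a set of measure at most $2(l+1)\le L/4$. Hence
\[
\tfrac34L\le|\psi_y|_2^2\le L,\qquad|\psi_y'|_2^2\le\tfrac14L.
\]
So for any $R_1,\ldots,R_K>0$ the maps
\begin{equation}\label{family}
\phi_i(y):=\varrho_i\,\frac{\psi_y(\cdot-R_i)}{|\psi_y|_2},\qquad y\in S^{k_i},
\end{equation}
form a test family with $|\phi_i(y)|_2=\varrho_i$. It can be used in both cases (A) and (B).

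\begin{proof}[Proof of Theorem \ref{th:main}]
Take $R_i:=iL$ in \eqref{family}. We use (A) for (a) and (c), and (B) for (b) and (d). The components of $\Phi(y,t)$ do not overlap, so the couplings do not enter $F\circ\Phi$. Since $\max_it_i\ge1/K$,
\[
F\circ\Phi\ge cL^{2-p}L^{-p/2}L=cL^{-\frac32(p-2)}=:\delta,
\]
where $c$ depends only on $p$, $K$, $\rho$ and the $\beta_{i,i}$. Let $v$ be given by Theorem \ref{th:gen}. The estimate \eqref{energy} follows from (i) of that theorem and \eqref{poh}. It remains to show that no component is zero. Assume the contrary and let $i$ be as in (iii).

In case (a) we have $q>2$, so $V_i[v]=0$, contrary to $\kappa_{k_i}(V_i[v])\ge1$.

Case (b) is excluded by (iii) directly.

In case (c), $V_i[v]\le\eps_0(1+|k|)^{-3}r^{-2}|v|^2$. By \eqref{lip}, Hardy's inequality and the bound $T(v)\le C(1+|k|)^6$,
\[
1\le\kappa_{k_i}(V_i[v])\le\frac{\eps_0}{(1+|k|)^3}\int_0^\infty\frac{|v|^2}r\,dr\le\frac{2\eps_0|v|_2|v'|_2}{(1+|k|)^3}\le C\eps_0.
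\]
This is impossible if $\eps_0$ is small.

In case (d) choose $j$ with $v_j\ne0$. Then $V_i[v]=\beta r^{-2}|v|^2\ge V_j[v]$. As $\lambda_j>0$ and $v_j$ has $k_j=k_i$ zeros, Lemma \ref{sturm}(i) gives $\kappa_{k_i}(V_i[v])>1$. This contradicts (iii).

Finally, let $p\ge4$ and let $u=v/r$ be any solution of type $k$. Since $|v|^2\le\min\{1,r\}\|v\|_{H^1}^2$, Lemma \ref{sturm}(i) gives
\[
1+|k|\le\max_i\|V_i[v]\|_*\le C\int_0^\infty r^{3-p}|v|^{p-2}\,dr\le C\|v\|_{H^1}^{p-2}.
\]
Together with \eqref{poh}, this proves the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:low}]
Take $R_1=R_2:=L$ in \eqref{family} and use (B). For any $(y_1,y_2)\in Y$ we have $|\psi_{y_1}|=|\psi_{y_2}|=1$ on a set of measure at least $L/2$. So $F\circ\Phi\ge c\beta L^{-3(p-2)/2}$, and the solution given by Theorem \ref{th:gen} satisfies
\[
J(u)\le C\big(L^{\frac32(p-2)}/\beta\big)^{\frac4{3p-10}}.
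\]
This is less than $c_0$ if $\beta$ is at least a large multiple of $L^{3(p-2)/2}$. If one component were zero, the other would solve the scalar problem with its prescribed mass, and then $J(u)\ge c_0$. Hence $u$ is of type $k$. For the last assertion, note that at least $m$ vectors $k\in\N_0^2$ satisfy $1+|k|\le2\sqrt m$.
\end{proof}

\section{Proof of Theorem \ref{th:cubic}}\label{sec:cubic}

In this section $p=4$, so the potentials in \eqref{ode} are $V_i=\sum_j\beta_{i,j}u_j^2$. Part (ii) of the theorem requires a priori estimates which depend on the nodal numbers but not on the masses or the energy. We prove them for any $K$.

\begin{Lem}\label{liou}
Let all $\beta_{i,j}>0$ and let $u$ be a classical radial solution of the equations in \eqref{eq}, not necessarily in $H^1$. If $\lambda_i=0$ and $z(u_i)<\infty$, then $u_i=0$.
\end{Lem}

\begin{proof}
Otherwise we may assume that $v_i=ru_i>0$ for large $r$. There $-v_i''\ge\beta_{i,i}r^{-2}v_i^3$. So $v_i$ is concave and nondecreasing, and integration over $(r,\infty)$ gives $v_i'(r)\ge c/r$. Hence $v_i\to\infty$, and eventually $-v_i''\ge r^{-2}v_i$. By Sturm comparison with the Euler equation, $v_i$ has arbitrarily large zeros, a contradiction.
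\end{proof}

\begin{Prop}\label{comp}
Let all $\beta_{i,j}>0$ and fix $k$. The solutions of type $k$ with $\max_i\lambda_i\le1$ and arbitrary masses are uniformly bounded, together with their gradients. They tend to $0$ as $r\to\infty$, uniformly.
\end{Prop}

\begin{proof}
\emph{Step 1: boundedness.} Let
\[
W(\xi):=\tfrac14\sum_{i,j}\beta_{i,j}\xi_i^2\xi_j^2-\tfrac12\sum_i\lambda_i\xi_i^2,\qquad H:=\tfrac12|u'|^2+W(u).
\]
Then $u''+\frac2ru'+\nabla W(u)=0$ and $H'=-\frac2r|u'|^2$. As $r^2H$ is integrable, $0\le H\le H(0)$. Hence $|u|+|u'|^{1/2}\le C(1+|u(0)|)$. If $\alpha_n:=|u^n(0)|\to\infty$ for a sequence of solutions, then a subsequence of $\alpha_n^{-1}u^n(\cdot/\alpha_n)$ converges locally to a nonzero solution with $\lambda=0$ and finitely many sign changes. This contradicts Lemma \ref{liou}. So $|u|+|u'|\le C$.

\emph{Step 2: for each $\eps>0$ there are $c_\eps,R_\eps>0$ such that}
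\begin{equation}\label{diss}
\int_s^{s+1}|u'|^2\,dr\ge c_\eps\qquad\text{if }s\ge R_\eps\text{ and }|u(s)|\ge\eps.
\end{equation}
Otherwise a sequence of translates converges in $C^1[0,1]$ to a constant $\xi\ne0$. For the limit frequencies we then have $\nabla W(\xi)=0$ and $W(\xi)\ge0$. But $\xi\cdot\nabla W(\xi)=0$ gives $W(\xi)=-\frac14\sum\beta_{i,j}\xi_i^2\xi_j^2<0$.

\emph{Step 3: if $1\le\ell\le s/2$ and no component of $u$ vanishes in $[s-\ell,s+\ell]$, then}
\begin{equation}\label{modica}
H(s)\le C|u(s)|/\ell.
\end{equation}
This is a one-dimensional estimate in the spirit of Modica's inequality \cite{Modica}. We may assume that all $u_i$ are positive on the interval. Put
\[
m_i(x):=\min_{|t|\le1}u_i(s+tx),\qquad0\le x\le\ell.
\]
These functions are positive and nonincreasing, and $m_i(x)-Cx^2$ is concave. Furthermore,
\[
m(0)=u(s),\qquad m_i'(0+)=-|u_i'(s)|,\qquad|m|+|m'|\le C,\qquad\int_0^\ell|m'|\,dx\le C|u(s)|.
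\]
Let $m_i$ be twice differentiable at $x$, let $t$ realize the minimum, and put $r:=s+tx\ge\ell$. The function $u_i(s+t\,\cdot)$ touches $m_i$ from above at $x$, so $m_i'(x)=tu_i'(r)$ and $m_i''(x)\le t^2u_i''(r)$. If $|t|<1$, then $u_i'(r)=0\le u_i''(r)$. In any case, therefore, $|m_i'(x)|=|u_i'(r)|$ and $m_i''(x)\le u_i''(r)$. Since $u_i(r)=m_i(x)$, $u_j(r)\ge m_j(x)$ and $\beta_{i,j}>0$, we also have $\partial_iW(u(r))\ge\partial_iW(m(x))$. The singular part of the measure $m_i''$ is nonpositive, so in the sense of measures
\begin{equation}\label{super}
m_i''+\partial_iW(m)\le\tfrac2\ell|m_i'|.
\end{equation}
Let $e:=\frac12|m'|^2+W(m)$. As $m_i'\le0$, \eqref{super} and the product rule for functions of bounded variation give $e'\ge-\frac2\ell|m'|^2$. Since $e(0+)=H(s)$,
\[
e\ge H(s)-C|u(s)|/\ell\qquad\text{a.e. in }(0,\ell).
\]
Next let $\eta(x):=\min\{x,\ell-x\}/\ell$. Testing \eqref{super} with $\eta m_i$ and using $4W(m)\le m\cdot\nabla W(m)$ we get
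\[
4\int_0^\ell\eta W(m)\,dx\le\int_0^\ell\Big(m'\cdot(\eta m)'+\tfrac2\ell\eta|m||m'|\Big)dx\le C|u(s)|.
\]
Hence $\int_0^\ell\eta e\le C|u(s)|$. As $\int_0^\ell\eta=\ell/4$, \eqref{modica} follows.

\emph{Step 4: uniform decay.} Suppose that $|u^n(r_n)|\ge\eps$ for some solutions $u^n$ and some $r_n\to\infty$. By \eqref{diss}, the corresponding functions $H_n$ satisfy $H_n\ge c/r_n$ on $[0,r_n]$. Let $\ell_n:=r_n/(10(K|k|+1))$. The interval $[r_n/2,r_n]$ contains a closed interval of length $4\ell_n$ in which no component of $u^n$ vanishes. Let $I_n$ be its middle half. By \eqref{modica},
\[
c/r_n\le H_n(s)\le C|u^n(s)|/r_n\qquad\text{for }s\in I_n.
\]
So $|u^n|\ge c$ and $0\le H_n\le C/r_n$ on $I_n$. Using \eqref{diss} again, we see that $H_n$ decreases across $I_n$ by $\int_{I_n}\frac2r|(u^n)'|^2\ge c\ell_n/r_n\ge c$. This is a contradiction for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:cubic}]
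The case $\beta\le0$ is contained in Theorem \ref{th:main}(c), so let $\beta>0$. Suppose that $(u_1,0)\in H^1_{rad}(\R^3)^2$ solves the equations, $\lambda_1>0$, and $u_1$ has $k_1$ zeros. Then $u_1=\pm(\lambda_1/\beta_{1,1})^{1/2}U_{k_1}(\sqrt{\lambda_1}\,\cdot)$ by uniqueness. The minimax principle gives $\kappa_l(U_j^2)=1/\tau_{j,l}$. So for this solution, and for the analogous solution $(0,u_2)$, we have respectively
\begin{equation}\label{kap}
\kappa_{k_2}(\beta u_1^2)=\beta/b_1,\qquad\kappa_{k_1}(\beta u_2^2)=\beta/b_2.
\end{equation}

(i) Apply Theorem \ref{th:gen} with the test family from the proof of Theorem \ref{th:main}. Use (A) if $\beta<b_1$ and (B) if $\beta>b_2$. By \eqref{kap} and (iii) of that theorem, no component is zero.

(ii) Suppose that $(\lambda^n,u^n)$ are solutions of type $k$ with $|u_2^n|_2/|u_1^n|_2\to\infty$. The scaling $u\mapsto\alpha u(\alpha\,\cdot)$ preserves this ratio, so we may assume that $\max_i\lambda_i^n=1$. By Proposition \ref{comp}, along a subsequence $\lambda^n\to\lambda$, and $u^n\to u$ uniformly and in $C^1_{loc}$. Put $V_i^n:=\sum_j\beta_{i,j}(u_j^n)^2$. At a maximum point of $|u_i^n|$ we have $V_i^n\ge\lambda_i^n$, so $u\ne0$.

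If $\lambda_i=0$, then $u_i=0$ by Lemma \ref{liou}. If $\lambda_i>0$, then $V_i^n\le\lambda_i^n/2$ outside a fixed ball. By the maximum principle, $u_i^n$ has no zeros there and decays exponentially, uniformly in $n$. Hence $u_i^n\to u_i$ in $L^2(\R^3)$, and either $u_i=0$ or $u_i\in H^1_{rad}(\R^3)$ has exactly $k_i$ zeros.

Assume first that $\lambda_2=0$. Then $\lambda_1=1$ and $u=(u_1,0)$. Lemma \ref{sturm}(ii) applied to $ru_2^n$ gives $\kappa_{k_2}(\beta u_1^2)\le1$. By \eqref{kap}, $\beta\le b_1$, which is false.

So $\lambda_2>0$. Then $|u_2^n|_2$ is bounded, whence $|u_1^n|_2\to0$ and $u=(0,u_2)$. Now $u^n\to u$ both uniformly and in $L^2(\R^3)$, so $\|V_1^n-\beta u_2^2\|_*\to0$. Lemma \ref{sturm}(i) gives $\kappa_{k_1}(V_1^n)\ge1$. By \eqref{lip} and \eqref{kap}, $\beta\ge b_2$, which is false as well.
\end{proof}

\section{Nonexistence for strong repulsion}\label{sec:non}

The argument below is the usual comparison for sublinear absorption, see \cite{Diaz}. The point is that, after scaling, the constants do not depend on the solution.

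\begin{proof}[Proof of Theorem \ref{th:non}]
A solution is of class $C^2$ and tends to $0$ at infinity. The masses play no role here, so we may use the scaling $u\mapsto\alpha^{2/(p-2)}u(\alpha\,\cdot)$. After renumbering and a change of sign we may thus assume that $|u_i|\le1$ for all $i$ and $u_1(r_0)=1$ for some $r_0\ge0$.

Let $\mu:=\max_i\beta_{i,i}$ and $R:=\frac14\mu^{-1/2}$. Where $u_1>0$ we have $-(r^2u_1')'\le\mu r^2$. Since $u_1'(r_0)=0$,
\[
u_1(r)\ge1-\tfrac\mu2(r-r_0)^2\ge\tfrac12\qquad\text{for }r_0\le r\le r_0+4R.
\]
Let $B$ be a ball of radius $2R$ contained in this annulus, and let $x_0$ be its centre. In $B\cap\{u_2>0\}$,
\[
\Delta u_2\ge bu_2^{q-1},\qquad b:=2^{-q}|\beta_*|-\mu.
\]
Put $\theta:=2/(2-q)>2$ and $\zeta(x):=\max\{|x-x_0|/R-1,0\}^\theta$. Then $\zeta\in C^2$, $\zeta=1$ on $\partial B$, and $\Delta\zeta\le R^{-2}\theta(\theta+1)\zeta^{q-1}$ in $B$. Choose $\beta_*$ so that $b\ge R^{-2}\theta(\theta+1)$. Then $\Delta(u_2-\zeta)>0$ at all points of $B$ where $u_2>\zeta$, so $u_2\le\zeta$ in $B$. The same applies to $-u_2$. Hence $u_2=0$ for $|x-x_0|\le R$.
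\end{proof}

\appendix

\section{A Borsuk--Ulam type lemma}\label{app}

Let $Y$ and $\Sigma$ be as in Section \ref{sec:gen}. The following is the Borsuk--Ulam theorem for products of spheres (cf. \cite{FH}) with an additional parameter in a simplex.

\begin{Lem}\label{BU}
For $1\le i\le K$ let $f_i:Y\times\Sigma\to\R^{k_i}$ and $\nu_i:Y\times\Sigma\to[0,\infty)$ be continuous. Suppose that $f_i$ is odd in $y_i$ and even in $y_j$ for $j\ne i$, that $\nu_i$ is even in each $y_j$, and that $\nu_i(y,t)=0$ if and only if $t_i=0$. Then there is a point at which all $f_i$ vanish and $\nu_1=\cdots=\nu_K$.
\end{Lem}

\begin{proof}
The group $\{\pm1\}^K$ acts freely on $Y\times\Sigma$. By equivariance, the map
\[
(f_1,\ldots,f_K,\nu_1-\nu_K,\ldots,\nu_{K-1}-\nu_K)
\]
defines a section of a vector bundle over the quotient $\R P^{k_1}\times\cdots\times\R P^{k_K}\times\Sigma$. The rank of this bundle equals the dimension of the base. Consider also the section for which $f_i$ consists of the first $k_i$ coordinates of $y_i$ and $\nu_i=t_i$. It has exactly one zero, and this zero is nondegenerate.

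The linear homotopy between the two sections has no zero with $t\in\partial\Sigma$, because at such a point some $\nu_i$ vanishes and some $\nu_j$ is positive throughout the homotopy. If the first section had no zero, then a smooth transversal approximation of the homotopy would have as its zero set a compact one-dimensional manifold with a single boundary point. This is impossible.
\end{proof}

\end{document}
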